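\documentclass[twocolumn,amssymb,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Nex}{\mathcal N}
\begin{document}

\title{Generation of N00N states of photons from lossy emitters: a plasmonic architecture with an error independent of the photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-level emitters coupled to surface plasmon guides can deterministically emit an $N$-photon N00N state with a spontaneous-emission error that does not grow with $N$. The scheme uses fast local pulses and a switchable exchange coupling that is free of guided decay. With $10N$ emitters of Purcell factor $P\ge1$, the optimal infidelity is of order $1/P$ for all $N\ge P^3$. Earlier deterministic waveguide sources of $N$ photons have errors of order $N/\sqrt P$ or $(\ln N)/P$. At any fixed $P$, a number of emitters linear in $N$ is necessary and sufficient to reach a prescribed small error, even in a single temporal mode.
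\end{abstract}
\maketitle

Quantum networks and quantum sensors both call for travelling light that carries many entangled photons. A standard example is the N00N state, in which $N$ photons occupy one path or the other in superposition and measure a phase at the Heisenberg limit \cite{boto}. Solid-state emitters are an attractive source, since many of them can share one optical mode. Each excited emitter can also decay into other channels, however, and one lost photon destroys the superposition. A scalable source must keep the total probability of such an event small as $N$ increases.

In this Letter, we show that this probability can be made independent of $N$ with a fixed number of emitters per photon. We also prove a bound on all protocols, which shows that the resulting error is optimal up to a constant factor.

A metal-dielectric interface supports surface plasmon (SP) modes. When these are confined laterally, the rate $\Gamma$ at which a nearby emitter decays into them can exceed its rate $\gamma$ into all other channels \cite{chang,akimov}. We call $P=\Gamma/\gamma$ the Purcell factor. Two-photon N00N states have been studied experimentally with SPs \cite{vest} and produced by two qubits on a waveguide \cite{kannan}. Mehta and Dasgupta \cite{mehta} found $g^{(2)}(0)=0$ for two quantum dots on an interface whose edge radiates into two lobes, and suggested that $N$ excited dots would give an $N$-photon N00N state. They did not derive this extension, and the edge alone cannot provide it. If a linear boundary divides one mode equally between two lobes, all $N$ photons take the same lobe with probability only $2^{1-N}$.

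Several routes to larger $N$ are known. Atomic Greenberger-Horne-Zeilinger (GHZ) states can be mapped onto cavity photons \cite{kapale}, and other cavity schemes use adiabatic passage \cite{niko} or amplitude amplification \cite{austin}. For travelling light, the deterministic scheme of Gonz\'alez-Tudela \emph{et al.} \cite{gt15} prepares single-mode states of up to $N$ photons with an error of order $N/\sqrt P$. Heralding reduces the error and extends to N00N states, but requires repeated attempts \cite{gt17,paulisch18}. The best deterministic scaling that we know for $O(N)$ emitters is that of a superradiant burst, which gives a multimode $N$-photon pulse with error $(\ln N)/P$ \cite{paulisch19}. The same logarithm appears in the preparation of GHZ states, whether by repeated doubling \cite{eldredge} or by the recent time-optimal protocol of Shou \emph{et al.} \cite{shou}, in which order $N$ qubits are excited for a time of order $(\ln N)/N$.

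Our scheme removes the logarithm from both the entangling and the emitting step. We double the number of excitations repeatedly, and arrange that a doubling at size $n$ costs only about $\sqrt{n/N}/P$. The costs then form a geometric series. The main new ingredient is a composite pulse that empties an inverted group of emitters into a Dicke state without the logarithmic delay of superradiance.

Let us consider $M$ two-level emitters, initially in $\ket g$, and two output guides, initially empty. In the rotating frame ($\hbar=1$),
\begin{align}
\dot\rho&=-i[H,\rho]+\sum_{\nu=1}^2\mathcal D[L_\nu]\rho+\gamma\sum_{j}\mathcal D[\sigma_j^-]\rho,\label{master}\\
H&=\sum_j\mathbf h_j(t)\cdot\boldsymbol\sigma_j+\sum_{i<j}J_{ij}(t)(\sigma_i^+\sigma_j^-+{\rm h.c.}).\label{ham}
\end{align}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $L_\nu=\sum_jg_{\nu j}(t)\sigma_j^-$ describes emission into guide $\nu$. The couplings can be switched, subject to
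\begin{equation}
\sum_\nu|g_{\nu j}|^2\le\Gamma,\qquad |J_{ij}|\le J\equiv\Gamma/4 .
\end{equation}
The loss $\gamma$ is always present, and there is no storage level. The local fields $\mathbf h_j$ are unrestricted. We use instantaneous pulses, which finite fields approximate arbitrarily well at fixed $M$. For a group $X$ of emitters, $\mathbf S^X$ is the collective spin, $\Nex_X$ counts excitations, and $\ket m_X$ is the symmetric Dicke state with $m$ excitations. The total excitation number is $\Nex$.

The target state of the two guides is
\begin{equation}
\frac{\ket{\psi_N}\ket0+\ket0\ket{\psi_N}}{\sqrt2},\label{noon}
\end{equation}
with the same $N$-photon wave packet $\psi_N$ in both terms. For any $\psi_N$, this state has quantum Fisher information $N^2$ for the relative phase and gives parity fringes $\cos N\varphi$ behind a balanced beam splitter. Let $F$ be the fidelity of the output with Eq.~(\ref{noon}), maximized over $\psi_N$. Let $F_1\le F$ be the same quantity with $\psi_N$ restricted to Fock states of one temporal mode.

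Our main result is the following. \emph{For all $N\ge1$, $M\ge10N$ and $P>0$, there is a protocol without measurements such that}
\begin{gather}
1-F\le C\epsilon,\qquad 1-F_1\le C\left[\epsilon+(N/M)^2\right],\label{upper}\\
\epsilon=\frac1P\sqrt{\frac NM}+\frac1{(MP^2)^{1/5}}+\frac{\sqrt N}M .\nonumber
\end{gather}
\emph{Conversely, every protocol with any number $M$ of emitters obeys}
\begin{equation}
1-F\ge\tfrac12\min\left\{1,\frac N{MP}\right\}.\label{lower}
\end{equation}
Here and below, $C$ and the constants implied by $O(\cdot)$ are absolute, and $C$ may change from line to line.

Two consequences follow. For $M=10N$ and $N\ge P^3\ge1$, each term of $\epsilon$ is at most $1/P$. The optimal fidelity therefore satisfies
\begin{equation}
\frac1{20P}\le1-F_{\rm opt}\le\frac CP .\label{sharp}
\end{equation}
For $M=KN$, the upper bounds in Eq.~(\ref{upper}) tend to zero as $K\to\infty$, uniformly in $N$. At fixed $P$, the least number of emitters that gives a fixed infidelity below $1/2$ is thus of order $N$, for both $F$ and $F_1$.

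To prove Eq.~(\ref{upper}), we build two identical arms, one for each guide. Put $Q=\lfloor M/5\rfloor\ge2N$. An arm contains a bus $B$ and a reservoir $R$ of $Q$ emitters each, and $N$ further emitters divided into registers. One register emitter is the input. The arm will perform the map
\begin{equation}
c_g\ket g+c_e\ket e\ \longmapsto\ c_g\ket0+c_e\ket{\psi_N}.\label{encoder}
\end{equation}
We need two operations, both derived in the Supplementary Material for $\gamma=0$ with the outputs switched off.

(i) \emph{Copy.} Let a group $X$ of $c$ emitters be all in $\ket g$ or all in $\ket e$. Let the bus and a group $T$ of $n\le Q$ emitters be in their ground states. A fixed pulse sequence inverts $T$ precisely when $X$ is inverted, and restores $X$ and $B$. Up to a known phase, its error in norm is at most $3\sqrt n/Q$. Its duration is at most $\pi(1+n/c)/(J\sqrt{nQ})$, and $\|\Nex_B\Psi\|\le11n$ for the state $\Psi$ at all times.

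(ii) \emph{Transfer.} Let $A$ have $n$ emitters, with $1\le n\le m$ and $m+n\le Q/2$. A three-step pulse of duration at most $\sqrt2\pi/(J\sqrt{mQ})$ takes $\ket n_A\ket m_R$ to $\ket0_A\ket{m+n}_R$ with probability at least $1-C/n$. It conserves $\Nex$, so it leaves $\ket0_A\ket0_R$ unchanged.

Operation (i) is a geometric phase gate \cite{ms} whose oscillator is a spin ensemble. Ensembles have been used to speed up such couplings before \cite{mirror,yin}. Here we need an error bound together with a bound on the excitations. In operation (ii), the $m$ quanta already in the reservoir stimulate the transfer, so there is no delay. A plain $\pi$ pulse would squeeze the fluctuations and leave excitations behind, because the Dicke ladder is anharmonic. The middle step of our pulse cancels this squeezing.

We now fix the registers. Put $n_*=(MP^2)^{1/5}$. We may assume $n_*\ge4$, since Eq.~(\ref{upper}) is otherwise trivial. Let $\ell\ge0$ be the least integer with $2^{-\ell}N\le n_*$, and put $N_l=\lceil2^{l-\ell}N\rceil$ for $0\le l\le\ell$. Register $A_0$ contains the input and has size $n_0=N_0\le2n_*$. For $l\ge1$, register $A_l$ has size $n_l=N_l-N_{l-1}=\lfloor N_l/2\rfloor$. If $\ell\ge1$, then $N_0>n_*/2$ and
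\begin{equation}
N_l/3\le n_l\le N_{l-1},\qquad n_l\le3n_{l-1}\qquad(l\ge1).\label{sizes}
\end{equation}

The protocol first copies the input onto the rest of $A_0$. In cycle $l=0,\dots,\ell$, it copies $A_l$ onto $A_{l+1}$ (if $l<\ell$) and then unloads $A_l$ into $R$. For $l\ge1$ the unloading is operation (ii), with $m=N_{l-1}$. Register $A_0$ is unloaded one emitter at a time, as in the method of Law and Eberly \cite{law}. Each of these steps is an exact $\pi$ pulse between $\ket e\ket m_R$ and $\ket g\ket{m+1}_R$, of duration $\pi/[2J\sqrt{(m+1)(Q-m)}]$. Ideally, $R$ ends in $\ket N_R$ if the input was $\ket e$ and in $\ket0_R$ if it was $\ket g$. All other emitters end in $\ket g$, so they keep no record of the branch. Known phases are cancelled by a rotation of the input.

To bound the error, we keep only the part of the evolution in which no quantum is lost. This can only underestimate the fidelity. Its propagator $V$ is generated by $H-i\gamma\Nex/2$ and is a contraction. If $U(t)$ is the lossless propagator of one operation, Duhamel's formula gives
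\begin{equation}
\|(V-U)\Psi\|\le\frac\gamma2\int\|\Nex U(t)\Psi\|\,dt .\label{duhamel}
\end{equation}
An unloaded register is never used again, and it is empty in the target state. We may therefore insert the projector on its ground state directly after unloading. With this projector, operation (ii) gives the ideal vector times a number of modulus at least $1-C/n_l$. All factors are contractions, so the total error in norm is at most the sum of the errors of the operations, each evaluated on its \emph{ideal} input.

By Eq.~(\ref{sizes}), cycle $l\ge1$ lasts $O(1/(J\sqrt{N_lQ}))$ and has $\|\Nex U\Psi\|=O(N_l)$. The initial copy and cycle $0$ together last $O(\sqrt{n_0/Q}/J)$ and have $\|\Nex U\Psi\|=O(n_0)$. The total error for either input is thus at most a constant times
\begin{equation}
\frac{n_0^{3/2}}{P\sqrt Q}+\sum_{l=0}^{\ell}\frac{\sqrt{N_l}}Q+\sum_{l=1}^{\ell}\left(\frac1P\sqrt{\frac{N_l}Q}+\frac1{N_l}\right).\label{sum}
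\end{equation}
The sums are geometric. Since $P\sqrt M=n_*^{5/2}$, the first term is $O(1/n_*)$, and so is $\sum_{l\ge1}1/N_l$. Hence expression (\ref{sum}) is $O(\epsilon)$. By linearity the same bound holds for superpositions.

Finally we switch on $L_\nu=\sqrt\Gamma S_-^R$ and let the reservoir radiate \cite{porras,gt15}. With $k$ excitations, it emits into the guide at rate $\Gamma k(Q-k+1)$ and loses a quantum at rate $\gamma k$. Write $\lambda_k=\Gamma(Q-k+1)+\gamma$. The amplitude for emission at times $0=t_0<t_1<\dots<t_N$ without loss is
\begin{equation}
\prod_{k=1}^N\sqrt{\Gamma k(Q-k+1)}\;e^{-k\lambda_k(t_{N-k+1}-t_{N-k})/2}.\label{pulse}
\end{equation}
We take $\psi_N$ to be this function after normalization. Its squared norm before normalization is $\prod_k(1-\gamma/\lambda_k)\ge1-2N/(QP)$. The emission therefore adds an error $O(\epsilon)$, and the map (\ref{encoder}) is realized to within $O(\epsilon)$ in norm.

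It remains to prepare the two inputs in $(\ket{eg}+\ket{ge})/\sqrt2$. We excite the first input and couple it to a bus for a time $\pi/(4J\sqrt Q)$. We then couple that bus to the second input for twice as long, and correct the sign. This is exact apart from a loss $O(1/(P\sqrt Q))$. Running both arms in parallel gives the state (\ref{noon}) to within $O(\epsilon)$, which proves the first bound in Eq.~(\ref{upper}). In the Supplementary Material we construct a temporal mode $\phi$ whose $N$-photon Fock state satisfies
\begin{equation}
|\braket{N_\phi|\psi_N}|^2\ge1-\frac{2N^2}{3Q^2}.\label{mode}
\end{equation}
This gives the second bound.

We turn to the converse, Eq.~(\ref{lower}). The matrix $g=(g_{\nu j})$ has ${\rm tr}\,g^\dagger g\le M\Gamma$, so $g^\dagger g\le M\Gamma\,\openone$. The loss term in Eq.~(\ref{master}) can therefore be split as
\begin{equation}
\gamma\sum_j\mathcal D[\sigma_j^-]=\frac1{MP}\sum_\nu\mathcal D[L_\nu]+\mathcal D',
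\end{equation}
where $\mathcal D'$ is again a Lindblad dissipator. The output counts are then those of a source with jump operators $\sqrt{1+1/(MP)}\,L_\nu$, followed by an attenuator of transmission $t_0=MP/(MP+1)$. This factor is familiar from single-photon retrieval \cite{gorshkov}.

Divide the attenuator in two, so that the last part has transmission $t=\max\{t_0,N/(N+1)\}$. If $n\ge N$ photons reach that part, exactly $N$ pass with probability $\binom nNt^N(1-t)^{n-N}$. Raising $n$ by one multiplies this by $(n+1)(1-t)/(n+1-N)\le(N+1)(1-t)\le1$. Thus
\begin{equation}
F\le t^N\le\left[1+\min\{1,N/(MP)\}\right]^{-1},
\end{equation}
which implies Eq.~(\ref{lower}). No property of $H$ was used, so ancillas and error correction of the emitters cannot evade the bound.

For $N<P^3$ we can fall back on the known tools \cite{eldredge,paulisch19}. A GHZ state of $c$ emitters is doubled exactly, up to local rotations, by $\exp(-i\pi S_z^XS_y^T/c)$. This takes a time $\pi/(2Jc)$, and Eq.~(\ref{duhamel}) bounds its error by $2\pi/P$. We grow a GHZ state of $2N$ emitters in this way, flip one half, and let each half radiate into its own guide. Equation (\ref{pulse}) with $Q=N$ then gives $1-F\le C\ln(2N)/P$. Together with Eq.~(\ref{sharp}), this shows that $10N$ emitters achieve $1-F\le C(\ln P)/P$ for \emph{every} $N$ when $P\ge2$.

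The model requires one resource beyond those of Refs.~\cite{mehta,gt15,paulisch19}, namely exchange without guided decay. It can be obtained from a guide that passes each emitter twice \cite{kockum}. Let each passage have decay rate $\Gamma/4$. Place the registers at propagation phases $(0,\pi)$, and the bus and reservoir at $(\pi/2,3\pi/2)$. The guided decay then cancels for all states. The two sets exchange excitations at rate $\Gamma/4$, with no exchange within a set, and detuning selects the active groups. Changing the phase between the passages to $2\pi$ releases the photons at rate $\Gamma$, and a balanced splitter merges the two directions into one output.

Two further imperfections are covered by the same proof. Pure dephasing with jump operators $\sqrt{\gamma_\varphi}\,\sigma_j^+\sigma_j^-$ only replaces $\gamma$ by $\gamma+\gamma_\varphi$ in the upper bounds. We model absorption in the guide by an output transmission $1-\eta$ and a residual decay $\mathcal D[\sqrt{\eta\Gamma}S_-^X]$ of each group. Since $S_+^XS_-^X\le Q\Nex_X$, the rate $\gamma$ in Eq.~(\ref{duhamel}) becomes at most $\gamma+\eta\Gamma Q$, and the emission acquires an extra error $O(\eta N)$. In the converse, $t_0$ becomes $(1-\eta)t_0$. Under the conditions of Eq.~(\ref{sharp}), the optimal infidelity is then of order
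\begin{equation}
\min\{1,\ 1/P+\eta N\}.
\end{equation}
Absorption in the metal therefore still limits $N$, but our scheme pays no more for it, up to a constant, than any other source with the same output loss.

These are scaling results within the Markovian model. They require a guide bandwidth and pulse rates large compared with $\Gamma M$, and they neglect pulse errors. We have not optimized $C$, and do not claim that the flat silver-air interface of Ref.~\cite{mehta} meets these conditions. For $M\gg N$, the gap between $N/(MP)$ and $\sqrt{N/M}/P$ remains open.

The map (\ref{encoder}) is also a building block for a network. With input $\ket e$, one arm emits an $N$-photon Fock state with the same error bounds. With $d$ arms, any state of $d$ input qubits becomes the corresponding state of $d$ travelling pulses, with an error at most $d$ times that of one arm. A W state, for example, gives a N00N state of $d$ paths.

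In summary, we have shown that a number of lossy emitters linear in $N$ can deterministically produce an $N$-photon N00N state with an error that does not increase with $N$. With ten emitters per photon and large $N$, the error is of order $1/P$, and no control can improve this order.

\section*{Supplementary Material}

\emph{The copy operation.} Uniform exchange between a group $Y$ and the bus gives $H=2J(S_x^YS_x^B+S_y^YS_y^B)$. Rapid $\pi$ pulses on $Y$ about $x$ or $y$ remove one of the two terms, by the Trotter formula. With further rotations of $Y$, we obtain $\exp(-i\theta S_a^YS_b^B)$ in a time $|\theta|/2J$, for any axis $a$ and for $b=x,y$. The bus is never pulsed.

Define $\alpha\in(0,\pi/2]$ and $\kappa$ by $\sin\alpha=\sqrt{n/Q}$ and $\kappa=\pi/\sqrt{nQ}$. We apply, from right to left,
\begin{equation}
e^{i\kappa\cos\alpha\,S_y^TS_y^B}\,e^{2i\alpha S_z^XS_x^B/c}\,e^{-i\kappa S_y^TS_y^B}\,e^{-2i\alpha S_z^XS_x^B/c}.
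\end{equation}
This takes at most $2\alpha/(Jc)+\kappa/J$. The stated duration follows from $\alpha\le\frac\pi2\sqrt{n/Q}$.

Fix the eigenvalues $S_z^X=sc/2$, with $s=\pm1$, and $S_y^T=y$. Each bus spin is rotated through a total angle of at most $2\alpha+2\kappa|y|\le2\pi\sqrt{n/Q}$. Hence $\Nex_B$ is binomial with mean at most $\pi^2n$ at all times, and $\|\Nex_B\Psi\|\le\pi^2n+\frac12\le11n$.

With $h=\kappa y/2$, and dropping the label $B$, the net bus operation is
\begin{equation}
W(h)=e^{2ih\cos\alpha\,S_y}\,e^{-2ih(S_y\cos\alpha-sS_z\sin\alpha)}.
\end{equation}
It obeys
\begin{equation}
\frac{dW}{dh}=2is\sin\alpha\,(S_z\cos\vartheta-S_x\sin\vartheta)\,W,
\end{equation}
where $\vartheta=2h\cos\alpha$. We have $S_z\ket0=-\frac Q2\ket0$ and $\|S_x\ket0\|=\sqrt Q/2$. Using $1-\cos\vartheta\le2h^2$ and $|\sin\vartheta|\le2|h|$, Duhamel's formula gives
\begin{multline}
\left\|W(h)\ket0-e^{-isQh\sin\alpha}\ket0\right\|\\
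\le\sin\alpha\left(\tfrac23Q|h|^3+\sqrt Qh^2\right)\\
=\frac{\sqrt n}Q\left(\frac{\pi^3|y|^3}{12n^{3/2}}+\frac{\pi^2y^2}{4n}\right).
\end{multline}
In the ground state of $T$, $y$ is a sum of $n$ independent variables $\pm\frac12$. Thus $\langle y^4\rangle\le3n^2/16$ and $\langle y^6\rangle\le15n^3/64$. The total error in norm is at most $(\pi^3\sqrt{15}/96+\pi^2\sqrt3/16)\sqrt n/Q<3\sqrt n/Q$.

Since $Qh\sin\alpha=\pi y/2$, the group $T$ has undergone $e^{-is\pi S_y^T/2}$ up to this error. A final pulse $e^{-i\pi S_y^T/2}$ turns this into an inversion for $s=1$ and into the identity for $s=-1$. This proves (i).

\emph{The transfer operation.} The pulse has the layout of an NMR composite pulse \cite{levitt}, but it corrects quantum fluctuations. We analyze it by linearizing about a classical path, in the spirit of Hepp \cite{hepp}, and prove the required estimate directly.

The dynamics stays in the span of $\ket k=\ket{n-k}_A\ket{m+k}_R$, $0\le k\le n$. Let $\hat x\ket k=(k/n)\ket k$ and $b=S_+^RS_-^A/(n\sqrt{mQ})$. In the time $\tau=J\sqrt{mQ}\,t$, exchange and a detuning of $R$ give $H=n(b+b^\dagger+\delta\hat x)$, up to a constant. Put $\beta=n/m\le1$ and $\mu=m/Q$. The Dicke matrix elements give $[\hat x,b]=b/n$, $bb^\dagger=w_n(\hat x)$ and $b^\dagger b=w_n(\hat x+1/n)$, where
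\begin{equation}
w_n(x)=x\left(1-x+\tfrac1n\right)(1+\beta x)\left(1-\mu-\mu\beta x+\tfrac1Q\right).
\end{equation}
In particular $\|b\|^2\le2$. The coefficients of $w_n$ differ by $O(1/n)$ from those of
\begin{equation}
w(x)=x(1-x)(1+\beta x)(1-\mu-\mu\beta x).
\end{equation}
On $[0,1]$ we have $\frac12x(1-x)\le w\le2x(1-x)$.

Write $b=(\hat q+i\hat p)/2$ with Hermitian $\hat q,\hat p$. The exact Heisenberg equations are
\begin{equation}
\dot{\hat q}=-\delta\hat p,\quad \dot{\hat p}=\delta\hat q+2w'(\hat x)+\frac{r(\hat x)}n,\quad \dot{\hat x}=\hat p,\label{heis}
\end{equation}
where $r$ is a polynomial of degree at most three with bounded coefficients. Dropping $r$ gives classical equations for $(q,p,x)$, which conserve $q^2+p^2-4w(x)$. Their linearization is
\begin{equation}
\dot z_1=-\delta z_2,\quad \dot z_2=\delta z_1+2w''(x)z_3,\quad \dot z_3=z_2.\label{lin}
\end{equation}
We seek a path from $(0,0,0)$ to $(0,0,1)$ along which the solution with $z(0)=(1,-i,0)$ ends with $z_1+iz_2=0$.

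Let $a_0=w'(0)=1-\mu$ and $a_1=-w'(1)$. Then $a_0\ge\frac12$ and $a_1-a_0=\beta[1-(2m+n)/Q]>0$. The polynomial $G=w'^2-2ww''$ has $G(0)=a_0^2$ and $G(1)=a_1^2$. There is therefore a point $x_*\in(0,1)$ with
\begin{equation}
G(x_*)=a_0a_1.
\end{equation}
Write $w_*=w(x_*)$ and $w_*'=w'(x_*)$. The three steps are as follows.

First, evolve with $\delta=0$ until $x=x_*$. Here $q=0$ and $p=2\sqrt w$. The component $z_1$ is constant, and $(z_2,z_3)$ is proportional to $(\dot p,\dot x)=2(w',\sqrt w)$. At the end of this step,
\begin{equation}
z=\left(1,\ -iw_*'/a_0,\ -i\sqrt{w_*}/a_0\right).
\end{equation}

Second, apply a $z$ pulse to $R$ that sends $b\to-ib$, that is, $(q,p)\to(p,-q)$ and $(z_1,z_2)\to(z_2,-z_1)$. Set $\delta=-w_*'/\sqrt{w_*}$, which makes the classical point $(2\sqrt{w_*},0,x_*)$ stationary. The conserved quantity $z_1+\delta z_3$ is zero. Hence $\ddot z_3=-\omega^2z_3$, with $\omega^2=\delta^2-2w''(x_*)=a_0a_1/w_*$. Wait for the quarter period $\pi/2\omega$, and then undo the $z$ pulse. The classical point is again $(0,2\sqrt{w_*},x_*)$, but now
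\begin{equation}
z=\left(-i\sqrt{\frac{a_1}{a_0}},\ -\frac{w_*'}{\sqrt{a_0a_1}},\ -\frac{\sqrt{w_*}}{\sqrt{a_0a_1}}\right).
\end{equation}

Third, evolve with $\delta=0$ until $x=1$. As in the first step, $(z_2,z_3)$ remains proportional to $(w',\sqrt w)$. The final value is $z=\sqrt{a_1/a_0}\,(-i,1,0)$, so $z_1+iz_2=0$, as required.

The first and third steps together last $\int_0^1dx/(2\sqrt w)\le\pi/\sqrt2$. The second lasts $\pi\sqrt{w_*}/(2\sqrt{a_0a_1})\le\pi/\sqrt2$. Moreover, $\int|\delta|\,d\tau\le\pi\max|w'|$. Thus $\int(1+|\delta|)\,d\tau$ is bounded by an absolute constant, even if $x_*$ is close to an endpoint.

We now control the nonlinear terms. Let $\xi=(\hat q-q,\hat p-p,\hat x-x)$ be the Heisenberg operators minus their classical values, and let $\Psi_0=\ket{k=0}$. By Eq.~(\ref{heis}), $\xi$ satisfies Eq.~(\ref{lin}) with the extra term
\begin{equation}
E=\left[w'''(x)+\tfrac13w''''(x)\,\xi_3\right]\xi_3^2+r(\hat x)/n
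\end{equation}
in the second equation. All $\xi_i$ have norm $O(1)$. Since $E$ is a polynomial in $\hat x$ of bounded degree and coefficients, $\|[\xi_i,E]\|=O(1/n)$. Consequently both $\|E\xi_i\Psi_0\|$ and $\|\xi_iE\Psi_0\|$ are at most $C\|\xi_3\xi_i\Psi_0\|+C/n$.

Define $v=\sum_{i,j}\|\xi_i\xi_j\Psi_0\|$. Differentiating the products gives
\begin{equation}
\dot v\le C(1+|\delta|)\,v+C/n ,
\end{equation}
and the $z$ pulses leave $v$ unchanged. Initially $b^\dagger\Psi_0=\hat x\Psi_0=0$, while $b^2\Psi_0$, $b^\dagger b\Psi_0$ and $\hat xb\Psi_0$ have norm $O(1/n)$. So $v(0)=O(1/n)$. Gronwall's inequality gives $v=O(1/n)$ throughout, and therefore $\|E\Psi_0\|=O(1/n)$.

Since $\xi(0)\Psi_0=(1,-i,0)\,b(0)\Psi_0$, variation of constants yields
\begin{equation}
\xi_i(\tau)\Psi_0=z_i(\tau)\,b(0)\Psi_0+O(1/n)
\end{equation}
in norm. At the final time $\tau_f$ we have $q=p=0$ and $z_1+iz_2=0$, so $\|b(\tau_f)\Psi_0\|=O(1/n)$. On every state $\ket k$ with $k<n$,
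\begin{equation}
b^\dagger b=\frac{(k+1)(n-k)(m+k+1)(Q-m-k)}{n^2mQ}\ge\frac1{2n}.
\end{equation}
The probability of $k<n$ is therefore at most $2n\|b(\tau_f)\Psi_0\|^2=O(1/n)$. This proves (ii).

\emph{The temporal mode.} By Eq.~(\ref{pulse}), $\psi_N^2$ is the density of the jump times of a process that goes from $k$ to $k-1$ at rate $k\lambda_k$. Define $u(t)$ by $u(0)=1$ and $\dot u=-\bar\lambda u$, with $\bar\lambda=\Gamma[Q-(N-1)u]+\gamma$. The mode $\phi=\sqrt{\bar\lambda u}$ is normalized. The squared amplitude of $\ket{N_\phi}$ is the jump-time density for the rates $k\bar\lambda(t)$. In this second process, $k(t)$ is binomial with parameters $N$ and $u(t)$, and we write $\mathbb E$ for its expectation.

Both amplitudes are nonnegative. Jensen's inequality gives $|\braket{N_\phi|\psi_N}|^2\ge e^{-D}$, where $D$ is the relative entropy of the two processes:
\begin{align}
D&=\mathbb E\int k\left(\bar\lambda\ln\frac{\bar\lambda}{\lambda_k}-\bar\lambda+\lambda_k\right)dt\nonumber\\
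&\le\mathbb E\int\frac{k(\bar\lambda-\lambda_k)^2}{\lambda_k}\,dt .
\end{align}
Here $\bar\lambda-\lambda_k=\Gamma[k-1-(N-1)u]$, and the binomial law gives
\begin{equation}
\mathbb E\,k[k-1-(N-1)u]^2=N(N-1)u^2(1-u).
\end{equation}
Both rates exceed $\Gamma(Q-N)$, and $dt=-du/(\bar\lambda u)$. Hence
\begin{equation}
D\le\frac{N^2}{(Q-N)^2}\int_0^1u(1-u)\,du\le\frac{2N^2}{3Q^2},
\end{equation}
which proves Eq.~(\ref{mode}).

\end{document}
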